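\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,a4wide}
\usepackage[colorlinks=true]{hyperref}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\R}{\mathbb R}\newcommand{\C}{\mathbb C}\newcommand{\E}{\mathbb E}
\newcommand{\Hess}{\operatorname{Hess}}\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Ran}{\operatorname{Ran}}
\newcommand{\dd}{\mathrm d}\newcommand{\p}{\partial}
\newcommand{\m}{\mathbf m}\newcommand{\s}{\mathbf s}\newcommand{\jj}{\mathbf j}
\newcommand{\um}{\underline{\m}}
\newcommand{\cN}{\mathcal N}\newcommand{\cE}{\mathcal E}\newcommand{\cM}{\mathcal M}
\newcommand{\cU}{\mathcal U}\newcommand{\cV}{\mathcal V}\newcommand{\sS}{\mathscr S}
\newcommand{\sC}{\mathsf C}\newcommand{\sD}{\mathsf D}
\newcommand{\sH}{\mathsf H}\newcommand{\sP}{\mathsf P}
\newcommand{\Op}{O_{\rm pol}}\newcommand{\OS}{O_{\sS}}
\def\<{\langle}\def\>{\rangle}
\numberwithin{equation}{section}
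\newtheorem{theorem}{Theorem}
\newtheorem{assumption}{Assumption}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\begin{document}

\title[Optimal gap and Eyring-Kramers laws for degenerate KFP]
{Optimal gap and Eyring-Kramers laws for degenerate KFP equations at low temperature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Kramers-Fokker-Planck operators with degenerate coefficients introduced by Delande. We find the optimal order of the hypocoercive gap above their exponentially small eigenvalues. We compare each of these eigenvalues with the corresponding one of the Witten Laplacian, which gives the Arrhenius law for the whole class. We then prove Eyring-Kramers formulas in which both the coefficients and the potential may be degenerate, with no generic assumption on the critical values. The WKB method is replaced by a leading order multiscale profile at each saddle point, corrected so that its flux is exactly divergence free.
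\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivations}
A particle in a potential $V$, coupled to a heat bath whose temperature is proportional to $h$, follows the Langevin dynamics
\begin{equation}\label{eq:langevin}
dx_t=v_t\,dt,\qquad dv_t=-\nabla V(x_t)\,dt-2v_t\,dt+\sqrt{2h}\,dB_t .
\end{equation}
For small $h$ it spends exponentially long times in the wells of $V$. The associated Kramers-Fokker-Planck (KFP) operator then has one exponentially small eigenvalue per well, and a gap above them. Sharp asymptotics for these eigenvalues are called Eyring-Kramers laws.

For Morse potentials, such laws were proved for the Witten Laplacian in \cite{BGK,HKN}, and without generic assumption in \cite{Mi}. The KFP operator was treated in \cite{HHS08,HHS11}, and general Fokker-Planck operators with a non-degenerate quadratic approximation in \cite{BLM}. Mean transition times of kinetic processes are computed in \cite{LRS,WZ}. For non-Morse potentials, prefactors are known in the overdamped case, see for instance \cite{BG,DeW}. The low spectra of kinetic operators and of Witten Laplacians are compared in \cite{NSW} in a limit where the friction is large.

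After a study of the adaptive Langevin dynamics \cite{DeA}, Delande \cite{De} considered kinetic operators whose transport coefficients and potential may both degenerate. The first theorem of \cite{De} provides a gap, whose optimality is left open. The second is an Eyring-Kramers law for generic Morse potentials. It is conditional on the solvability of WKB equations, which is established in three situations. It is also suggested there that the Arrhenius law should hold for a wide class of coefficients. This paper addresses these three points.

\subsection{Main results}
For $x\in\R^d$ and $v\in\R^{d'}$ we consider
\[
dx_t=\alpha(x_t,v_t)\,dt,\qquad dv_t=\beta(x_t,v_t)\,dt-\Gamma v_t\,dt+\sqrt{2h}\,dB_t ,
\]
where $\alpha,\beta$ are smooth, real and may depend on $h$, and $\Gamma$ is a fixed positive definite matrix ($\Gamma=4\Sigma^T\Sigma$ in \cite{De}). Let $V$ be smooth and put $f=V(x)+\frac14\Gamma v\cdot v$. Let $\varrho_h$ be the centered Gaussian law with covariance $h\Gamma^{-1}$. In $\mathcal H=L^2(e^{-2V/h}dx\,d\varrho_h(v))$ we study
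\[
P=X+N,\qquad X=h(\alpha\cdot\p_x+\beta\cdot\p_v),\qquad N=-h^2\Delta_v+h\Gamma v\cdot\p_v .
\]
Conjugation by $e^{-f/h}$ turns $P$ into the operator of \cite{De}. We write $\Pi$ for the average in $v$ with respect to $\varrho_h$, and
\[
u^\perp=u-\Pi u,\qquad |u|_v=(\Pi|u|^2)^{1/2}.
\]
On functions of $x$, which we view as elements of $\mathcal H$, we set $\dd=h\nabla_x$. The Witten Laplacian is $\Delta_V=\dd^*\dd$.

\begin{assumption}\label{a:inv}
The operator $X$ is formally skew-adjoint, that is
\begin{equation}\label{eq:inv}
\alpha\cdot\nabla V+\tfrac12\beta\cdot\Gamma v=\tfrac h2(\operatorname{div}_x\alpha+\operatorname{div}_v\beta),
\end{equation}
and the closures from $C_c^\infty$ of $P$ and of $P^\dagger=-X+N$ are maximally accretive.
\end{assumption}

\begin{assumption}\label{a:conf}
The potential $V$ is bounded below, $\Hess V$ is bounded, and $|\nabla V|\geq1/C$ outside a compact set.
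\end{assumption}

Then $V\geq|x|/C-C$ \cite[Lemma 1.1]{De}. By \cite[Proposition 1.3]{De}, applied to $\pm(\alpha,\beta)$, maximal accretivity holds if H\"ormander's condition is satisfied and the divergence in \eqref{eq:inv} is $O(f)$ at infinity.

\begin{assumption}\label{a:dual}
We have $\Pi\alpha=0$. There are numbers $\kappa=\kappa(h)\geq1$, $b=b(h)\geq h$ and a smooth field $a(x,v)\in\R^d$ such that $\Pi a=0$, $\Pi(a\alpha^T)=I_d$ and, for all $x$,
\[
|\alpha|_v^2\leq b,\qquad |a|_v^2\leq\kappa^2/b,\qquad |a\alpha^T|_v\leq\kappa,\qquad |P^\dagger a|_v\leq\kappa(|\nabla V|+\sqrt h).
\]
\end{assumption}

The hypotheses of \cite{De} involve bounds $g_1(h)\leq\Pi(\alpha\alpha^T)\leq g_2(h)$. We show in Subsection \ref{ss:De} that they imply Assumption \ref{a:dual} with $\kappa=Cg_2/g_1$ and $b=\max(dg_2,h)$.

Our first two results need no information on the critical points. Let $0<\Lambda\leq h$ be such that $F=\Ran\mathbf 1_{[0,\Lambda)}(\Delta_V)$ has finite dimension $n$. Let $0=\omega_1<\omega_2\leq\dots\leq\omega_n$ be the eigenvalues of $\Delta_V$ on $F$, and set
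\[
\gamma=\frac\Lambda{\kappa^2},\qquad\varepsilon=\frac{b\,\omega_n}{h\gamma}.
\]

\begin{theorem}\label{thm:1}
Suppose that Assumptions \ref{a:inv}--\ref{a:dual} hold. There are $c_0,\varepsilon_0,C>0$, depending only on $d$, $\Gamma$ and $\sup|\Hess V|$, such that
\begin{equation}\label{eq:gap}
\|(P-z)u\|\geq C^{-1}\gamma\|u\|\qquad\text{for }u\in D(P)\cap F^\perp,\quad\Re z\leq c_0\gamma .
\end{equation}
If $\varepsilon\leq\varepsilon_0$, the spectrum of $P$ in $\{\Re z\leq c_0\gamma\}$ consists of $n$ eigenvalues, counted with algebraic multiplicity. For $z$ in this half-plane with $|z|>C\varepsilon\gamma$, the operator $P-z$ is invertible and $\|(P-z)^{-1}\|\leq C(\gamma^{-1}+|z|^{-1})$.
\end{theorem}

We denote these eigenvalues by $\lambda_1,\dots,\lambda_n$, in order of non-decreasing modulus, and their real parts, rearranged, by $r_1\leq\dots\leq r_n$.

\begin{theorem}\label{thm:2}
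In the setting of Theorem \ref{thm:1}, if $\varepsilon\leq\varepsilon_0$, then
\[
\frac{\omega_k}{Cn\kappa^2}\leq r_k\leq|\lambda_k|\leq Cn\,\frac bh\,\omega_k,\qquad1\leq k\leq n .
\]
\end{theorem}

For \eqref{eq:langevin} one has $\kappa=O(1)$ and $b=O(h)$. Thus, at fixed friction, the small eigenvalues of $P$ and of $\Delta_V$ agree up to bounded factors. For this dynamics, the lower bound on $r_2$ is already a consequence of \cite{CLW}.

From now on we consider the potentials of \cite{De}.

\begin{assumption}\label{a:nf}
Every critical point $x^*$ of $V$ is the center of a chart in which $V-V(x^*)=\sum_it_ix_i^{\nu_i}$, with $t_i\neq0$ and integers $\nu_i\geq2$.
\end{assumption}

Let $\bar\nu$ be the largest of all the exponents, $\cU^{(0)}$ the set of local minima and $n_0$ its cardinality. By \cite[Theorem 1]{DeW}, there is $c>0$ such that, for small $h$, the spectrum of $\Delta_V$ below $ch^{2-2/\bar\nu}$ consists of $n_0$ eigenvalues, all at most $e^{-c/h}$. Under Assumption \ref{a:nf} we always take $\Lambda=ch^{2-2/\bar\nu}$ with $c\leq1$, so that $n=n_0$. Then $\varepsilon\to0$ as soon as $b\kappa^2\leq e^{c/2h}$.

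\begin{remark}
Under the hypotheses of \cite[Theorem 1]{De}, we obtain
\begin{equation}\label{eq:compare}
\gamma\asymp h^{2-2/\bar\nu}\Big(\frac{g_1}{g_2}\Big)^2,\qquad\text{whereas the gap in \cite{De} is}\quad g(h)\leq h^{3-4/\bar\nu}\Big(\frac{g_1}{g_2}\Big)^3 .
\end{equation}
The gain is unbounded unless $V$ is Morse and $g_1\asymp g_2$. We prove in Subsection \ref{ss:opt} that this $\gamma$ is optimal in \eqref{eq:gap} for that class, for every $\bar\nu$ and every order of magnitude of $g_1/g_2$.
\end{remark}

The sharp asymptotics involve the set $\cV^{(1)}$ of separating saddle points, the two minima $\m_\pm(\s)$ attached to $\s\in\cV^{(1)}$, and the maps $E,\jj,S$. They are defined in Appendix \ref{app:label}. We list the heights $S(\m)$ as $+\infty=S_1>S_2\geq\dots\geq S_{n_0}$.

\begin{assumption}\label{a:saddle}
Every $\s\in\cV^{(1)}$ is the center of an $h$-independent chart with the following properties.
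\begin{itemize}
\item[$i)$] There are $t_i>0$ and even $\nu_i\geq2$ such that, with $W=-t_1x_1^{\nu_1}+\sum_{i\geq2}t_ix_i^{\nu_i}$, the Taylor series of $V-V(\s)-W$ contains only monomials $x^p$ with $\sum_ip_i/\nu_i>1$.
\item[$ii)$] For $x$ near $\s$, $\alpha$ and $\beta$ are smooth in $(x,v,h)$ up to $h=0$, and their derivatives grow at most polynomially in $v$. Let $\alpha_i=\alpha\cdot\nabla x_i$. There are integers $k_i\geq1$ such that $h^{-k_i/2}\alpha_i(x,\sqrt hw)$ has a finite limit as $h\to0$ for all $x$ near $\s$ and all $w$. The limits $A_1(w),\dots,A_d(w)$ at $x=\s$, which are polynomials, are linearly independent.
\end{itemize}
\end{assumption}

\begin{remark}\label{rem:when}
For coefficients with the regularity in $ii)$, this assumption holds in the following two cases.

(a) The matrix $\p_v\alpha$ has rank $d$ at $(x,v,h)=(\s,0,0)$. Take the chart of Assumption \ref{a:nf} and $k_i=1$. This covers \eqref{eq:langevin}, with or without magnetic field, for all the potentials considered here.

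(b) Property $ii)$ holds in a linear chart, and $\Hess_\s V$ is non-degenerate on each subspace $\{x_i=0\text{ whenever }k_i>k\}$, $k\geq1$. Take the coordinates dual to a basis adapted to this flag and orthogonal for $\Hess_\s V$.
\end{remark}

Let $x^*$ be a minimum, with the chart of Assumption \ref{a:nf}, or a separating saddle point, with the chart of Assumption \ref{a:saddle}. If the Lebesgue measure reads $\jmath(x)dx$ in this chart, we set
\[
Z_{x^*}=\jmath(0)\,e^{-2V(x^*)/h}\prod_ih^{1/\nu_i}I(t_i,\nu_i),\qquad I(t,\nu)=\int_\R e^{-2tr^\nu}dr .
\]
The conductance of $\s\in\cV^{(1)}$ is
\begin{equation}\label{eq:cs}
c_\s=K_\s\,h^{1+k_1-2/\nu_1}Z_\s ,
\end{equation}
where $K_\s>0$ is independent of $h$ and is given by \eqref{eq:K1} or \eqref{eq:K2}. Let $\tilde\lambda_1\leq\dots\leq\tilde\lambda_{n_0}$ be the eigenvalues of the first of the following forms on $\C^{\cU^{(0)}}$ with respect to the second:
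\begin{equation}\label{eq:graph}
\cE(u)=\sum_{\s\in\cV^{(1)}}c_\s|u(\m_+(\s))-u(\m_-(\s))|^2,\qquad\|u\|_Z^2=\sum_{\m\in\cU^{(0)}}Z_\m|u(\m)|^2 .
\end{equation}

\begin{theorem}\label{thm:3}
Suppose that Assumptions \ref{a:inv}--\ref{a:saddle} hold and that $\kappa+b\leq h^{-C}$. There are $\eta>0$, $v_k>0$ and $\mu_k\in\mathbb Q$ such that, for small $h$, $\lambda_1=0$ and
\[
\lambda_k=\tilde\lambda_k(1+O(h^\eta))=v_kh^{\mu_k}e^{-2S_k/h}(1+O(h^\eta)),\qquad2\leq k\leq n_0 .
\]
Assume in addition the generic condition
\begin{equation}\label{eq:gener}\tag{Gener}
\text{each $\m$ is the only global minimum of $V|_{E(\m)}$, and the $\jj(\m)$ are disjoint.}
\end{equation}
Then the non-zero $\lambda_k$ are the numbers $Z_\m^{-1}\sum_{\s\in\jj(\m)}c_\s\,(1+O(h^\eta))$, $\m\neq\um$.
\end{theorem}

In contrast with \cite[Theorem 2]{De}, the potential need be neither Morse nor generic, and no WKB solution is assumed to exist. For example, take \eqref{eq:langevin} with $d=1$ and two wells of different depths. Suppose that the shallower minimum $\m$ is non-degenerate and that $V=V(\s)-(x-\s)^4$ near the saddle point. Then
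\[
\lambda_2=\frac{\sqrt{V''(\m)/\pi}}{4I(1,4)}\,h^{5/4}e^{-2(V(\s)-V(\m))/h}(1+O(h^\eta)).
\]
We are not aware of an earlier proof of such a prefactor for a kinetic operator with a flat saddle point. When $\nu_1>2$ and several directions have the same time scale as the unstable one, $K_\s$ is the energy of the solution of an $h$-independent elliptic equation, and we give no closed formula for it in general. Without Assumption \ref{a:saddle} we do not compute the prefactor, but Theorem \ref{thm:2} still bounds it on both sides.

\subsection{Metastability}
The next statements are proved in Subsection \ref{ss:cor}. They do not require Assumption \ref{a:saddle}. The first confirms the expectation of \cite{De} on the Arrhenius law.

\begin{corollary}\label{cor:arr}
Under Assumptions \ref{a:inv}--\ref{a:nf}, if $h\ln(\kappa+b)\to0$, then for $2\leq k\leq n_0$
\[
\lim_{h\to0}h\ln|\lambda_k|=\lim_{h\to0}h\ln\Re\lambda_k=-2S_k .
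\]
\end{corollary}

\begin{corollary}\label{cor:sg}
In the setting of Theorem \ref{thm:2}, let $\Pi_P$ be the spectral projector of $P$ associated with $\lambda_1,\dots,\lambda_n$. Then $\|e^{-tP/h}(1-\Pi_P)\|\leq Ce^{-c_0\gamma t/2h}$ for all $t\geq0$.
\end{corollary}

Section \ref{s:hypo} contains the proofs of Theorems \ref{thm:1} and \ref{thm:2}, and Section \ref{s:ex} gives examples. In Section \ref{s:loc} we construct an approximate solution near each saddle point. These solutions are glued together in Section \ref{s:glob}, where Theorem \ref{thm:3} is proved.

\section{Hypocoercive estimates}\label{s:hypo}

We modify the scalar product as in \cite{DMS}, using an unshifted inverse of $\Delta_V$ as in \cite{FLL}. We then reduce to $F$ by a Schur complement, in the spirit of \cite{SZ,BFLS,NSW}. Our auxiliary operator is built from the dual field $a$, whereas that of \cite{De} is built from $\alpha$ and inverts an anisotropic Witten Laplacian. In this section, constants depend only on $d$, $\Gamma$ and $\sup|\Hess V|$.

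By Assumption \ref{a:inv}, $P^*$ is the closure of $P^\dagger$, and both $P$ and $P^*$ have their maximal domains. Put $\cN(u,u')=h^2\<\p_vu,\p_vu'\>$ and $\cN(u)=\cN(u,u)$. Density and the Gaussian Poincar\'e inequality give, for $u,u'\in D(P)$,
\begin{equation}\label{eq:diss}
\<Pu,u'\>+\<u,Pu'\>=2\cN(u,u'),\qquad\cN(u)\geq ch\|u^\perp\|^2 .
\end{equation}
A function $\phi(x)$ in $D(\Delta_V^{1/2})$ belongs to $D(P)\cap D(P^*)$, and $P\phi=-P^*\phi=\alpha\cdot\dd\phi$. Hence
\begin{equation}\label{eq:macro}
\Pi P\phi=0,\qquad|\<Pu,\phi\>|\leq\sqrt b\,\|u^\perp\|\,\|\dd\phi\|\quad\text{for }u\in D(P).
\end{equation}

\begin{lemma}\label{lem:div}
Let $\phi\in D(\Delta_V)$ and $\psi=a\cdot\dd\phi$. Then $\psi\in D(P^*)$, $\Pi\psi=0$, $\Pi P^*\psi=\Delta_V\phi$, and
\[
\|\psi\|\leq\kappa b^{-1/2}\|\dd\phi\|,\qquad\|P^*\psi\|\leq C\kappa\big(\|\Delta_V\phi\|+\sqrt h\|\dd\phi\|\big).
\]
\end{lemma}

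\begin{proof}
Since $C_c^\infty$ is a core for $\Delta_V$, we may assume $\phi\in C_c^\infty$. The first bound is immediate. We have
\[
P^\dagger\psi=(P^\dagger a)\cdot\dd\phi-\sum_{i,j}\alpha_ia_j\,\dd_i\dd_j\phi ,
\]
so that $\|P^\dagger\psi\|\leq\kappa\big(\||\nabla V|\dd\phi\|+\sqrt h\|\dd\phi\|+\|\dd^2\phi\|\big)$, where $\dd^2=h^2\Hess$. Bochner's identity reads $\|\dd^2\phi\|^2=\|\Delta_V\phi\|^2-2h\<\Hess V\,\dd\phi,\dd\phi\>$. The inequality $\Delta_V\geq|\nabla V|^2-h\Delta V$, applied to each $\dd_i\phi$, gives $\||\nabla V|\dd\phi\|^2\leq\|\dd^2\phi\|^2+Ch\|\dd\phi\|^2$. This proves the second bound. Finally, for $\phi'\in C_c^\infty(\R^d)$,
\[
\<P^*\psi,\phi'\>=\<a\cdot\dd\phi,\alpha\cdot\dd\phi'\>=\<\dd\phi,\dd\phi'\>.\qedhere
\]
\end{proof}

Let $Q$ be the orthogonal projector onto $F$, and $T=P|_F$. By \eqref{eq:macro}, on $F\oplus F^\perp$,
\[
P=\begin{pmatrix}0&-T^*\\T&\hat P\end{pmatrix}.
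\]
The off-diagonal part is bounded and skew-adjoint, so $\hat P$ is maximally accretive on $F^\perp$. We use the dual norms
\[
\|u\|_\pm^2=\gamma^{\pm1}\|\Pi u\|^2+h^{\pm1}\|u^\perp\|^2 .
\]
As $\gamma\leq h$, we have $\sqrt\gamma\|u\|\leq\|u\|_+$ and $\sqrt\gamma\|u\|_-\leq\|u\|$. The projector $1-Q$ does not increase either norm.

\begin{proposition}\label{prop:hypo}
For $\Re z\leq c_0\gamma$, the operator $\hat P-z$ is invertible and
\[
\|(\hat P-z)^{-1}R\|_+\leq C\|R\|_-,\qquad R\in F^\perp .
\]
Moreover $\cN(\hat P^{-1}R)\leq C\|R\|_-^2$.
\end{proposition}

\begin{proof}
Define $B$ on $F^\perp$ by $Bu=a\cdot\dd\Delta_V^{-1}\Pi u$. Lemma \ref{lem:div} and $h\leq b$ give
\[
\Pi Bu=0,\quad\Pi P^*Bu=\Pi u,\quad\|Bu\|\leq(h\gamma)^{-1/2}\|\Pi u\|,\quad\|P^*Bu\|\leq C\sqrt{h/\gamma}\,\|\Pi u\| .
\]
The function $B^*u$ depends only on $x$. For $\phi\in F^\perp\cap\Ran\Pi$ we have $|\<B^*u,\phi\>|\leq\kappa b^{-1/2}\|u^\perp\|\|\Delta_V^{-1/2}\phi\|$. Hence $B^*u\in D(\Delta_V^{1/2})$ and $\|\dd B^*u\|\leq\kappa b^{-1/2}\|u^\perp\|$. By \eqref{eq:macro}, for $u\in D(P)\cap F^\perp$,
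\[
|\<Pu,B^*u\>|\leq\kappa\|u^\perp\|^2,\qquad\Re\<Pu,Bu\>\geq\|\Pi u\|^2-C\sqrt{h/\gamma}\,\|u^\perp\|\|\Pi u\| .
\]
Let $\mathcal A=1+\delta_0\gamma(B+B^*)$. For small $\delta_0$, the bound on $B$ gives $\frac12\leq\mathcal A\leq2$ and $\|\mathcal Au\|_+\leq2\|u\|_+$. Since $\gamma\kappa\leq h$, \eqref{eq:diss} and Young's inequality yield
\[
\Re\<\hat Pu,\mathcal Au\>\geq(c-\delta_0)h\|u^\perp\|^2+\delta_0\gamma\|\Pi u\|^2-C\delta_0\sqrt{h\gamma}\,\|u^\perp\|\|\Pi u\|\geq4c_0\|u\|_+^2
\]
for suitable $\delta_0,c_0>0$. If $\Re z\leq c_0\gamma$, then $\Re z\,\<u,\mathcal Au\>\leq2c_0\|u\|_+^2$. Therefore $c_0\|u\|_+\leq\|(\hat P-z)u\|_-$. This bound is uniform, and $\hat P-z$ is invertible for $\Re z<0$, so it is invertible in the whole half-plane. The last claim follows from $\cN(u)=\Re\<\hat Pu,u\>$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:1}}
Estimate \eqref{eq:gap} follows from the proposition, because $\|(P-z)u\|\geq\|(\hat P-z)u\|$ on $F^\perp$.

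Write $\hat R(z)=(\hat P-z)^{-1}$ and $\cM(z)=T^*\hat R(z)T$. We have $\|T\phi\|_-\leq\sqrt{\varepsilon\gamma}\|\phi\|$ and, by duality, $\|T^*u\|\leq\sqrt{\varepsilon\gamma}\|u\|_+$. Thus, for $\Re z\leq c_0\gamma$,
\begin{equation}\label{eq:M}
\|\hat R(z)T\|+\|T^*\hat R(z)\|\leq C\sqrt\varepsilon,\quad\|\cM(z)\|\leq C\varepsilon\gamma,\quad\|\cM(z)-\cM(0)\|\leq C\varepsilon|z| .
\end{equation}
The last bound comes from the resolvent identity. By the Schur complement formula \cite{SZ}, the spectrum of $P$ in this half-plane is the set of zeros of $\det(\cM(z)-z)$, the algebraic multiplicity being the order of the zero. Away from these zeros,
\[
(P-z)^{-1}=\hat R(z)(1-Q)+\big(1-\hat R(z)T\big)(\cM(z)-z)^{-1}\big(Q+T^*\hat R(z)(1-Q)\big).
\]
For $|z|>2C\varepsilon\gamma$ we have $\|(\cM(z)-z)^{-1}\|\leq2/|z|$, which gives the resolvent bound. On the circle $|z|=c_0\gamma/2$, the homotopy $t\cM(z)-z$, $0\leq t\leq1$, shows that there are exactly $n$ zeros. \qed

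Integrating the last formula on this circle, we also obtain
\begin{equation}\label{eq:proj}
\|\Pi_P-Q\|\leq C\sqrt\varepsilon\leq\tfrac12,\qquad\|P\Pi_P\|\leq C\gamma\leq Ch .
\end{equation}

\subsection{Proof of Theorem \ref{thm:2}}
We use two facts on $\Ran\Pi_P$. First, $\|u\|\leq2\|Qu\|$ there, by \eqref{eq:proj}. Second, by triangularization, any selection of the $\lambda_j$ is the spectrum of $P$ on some invariant subspace. On such a subspace the Hermitian part of $P$ is non-negative, hence bounded by its trace. The same holds for $P^{-1}$ when it exists.

Select $k$ eigenvalues with real parts $r_1,\dots,r_k$, and let $u$ belong to the corresponding subspace. Then $\cN(u)\leq nr_k\|u\|^2$ and $\cN(Pu)\leq Cnr_kh^2\|u\|^2$. Put $\phi=Qu$ and $\psi=a\cdot\dd\phi$. Since $\omega_n\leq h$, Lemma \ref{lem:div} gives
\[
\|\dd\phi\|^2=\<(Pu)^\perp,\psi\>-\<u^\perp,P^*\psi\>\leq C\kappa\big(h^{-1/2}\|(Pu)^\perp\|+h^{1/2}\|u^\perp\|\big)\|\dd\phi\| .
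\]
By \eqref{eq:diss}, $\|\dd\phi\|^2\leq Cn\kappa^2r_k\|\phi\|^2$ on a $k$-dimensional subspace of $F$. The min-max principle gives the lower bound.

The inequality $r_k\leq|\lambda_k|$ is clear. For the last one we may assume $\lambda_k\neq0$, and we select $\lambda_k,\dots,\lambda_n$. The corresponding subspace has dimension $n-k+1$. It therefore contains some $R\neq0$ such that $\phi=QR$ is a combination of the first $k$ eigenfunctions of $\Delta_V$. Write $R=Pu$ with $u$ in the same subspace. Then $\cN(u)=\Re\<P^{-1}R,R\>\leq n\|R\|^2/|\lambda_k|$. By \eqref{eq:macro} and \eqref{eq:diss},
\[
\|\phi\|^2=\<Pu,\phi\>\leq C\big(b\,\omega_k\,\cN(u)/h\big)^{1/2}\|\phi\| .
\]
As $\|R\|\leq2\|\phi\|$, this gives $|\lambda_k|\leq Cnb\,\omega_k/h$. \qed

\section{Examples of hypocoercive operators}\label{s:ex}

\subsection{Example 1: the class of \cite{De}}\label{ss:De}
Let $G=\Pi(\alpha\alpha^T)$. In our notation, Assumptions 6 and 9 of \cite{De} state that $\Pi\alpha=0$ and
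\begin{equation}\label{eq:De}
g_1\leq G\leq g_2,\quad\pm\p_iG\leq CG,\quad|\alpha_i\alpha_j|_v\leq g_2,\quad|q|_v\leq Cg_2(|\nabla V|+\sqrt h),
\end{equation}
where $q$ is any of $h(\alpha\cdot\p_x)\alpha$, $h(\beta\cdot\p_v)\alpha$, $h(\Gamma v\cdot\p_v)\alpha$, $h^2\Delta_v\alpha$. (We read the bound on $\p_iG$ with both signs, as it is used there.)

Take $a=G^{-1}\alpha$, $b=\max(dg_2,h)$ and $\kappa=Cg_2/g_1$. The bounds on $\alpha$ and $a\alpha^T$ in Assumption \ref{a:dual} are immediate. At a critical point of $V$ we have
\[
ch\sqrt{g_1}\leq|N\alpha|_v\leq Cg_2\sqrt h ,
\]
so $hg_1\leq Cg_2^2$. Hence $|a|_v^2\leq d/g_1\leq\kappa^2/b$. Finally $|\p_iG^{-1}|\leq C/g_1$ and
\[
P^\dagger a=G^{-1}P^\dagger\alpha-h\sum_i\alpha_i(\p_iG^{-1})\alpha ,
\]
which gives the last bound. This proves \eqref{eq:compare}.

\subsection{Example 2: weak transport and optimality}\label{ss:opt}
Let $d=d'$, $\Gamma=2$, $\alpha=rv$ and $\beta=-r\nabla V$, where $r=r(h)\in(0,1]$. The case $r=1$ is \eqref{eq:langevin}. Then \eqref{eq:De} holds with $g_1=r^2h/2$ and $g_2=Crh$, so $\gamma\asymp r^2h^{2-2/\bar\nu}$.

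Take $d=1$ and $V=x^{\bar\nu}$ near $0$. Let $\phi(x)=\phi_0(x/h^{1/\bar\nu})$, where $\phi_0$ runs over a fixed subspace of $C_c^\infty(\R)$ of dimension $n_0+1$. For $u=\phi-\frac r2v\phi'$ we find
\[
Pu=-\tfrac12r^2h\,(v^2\phi''-V'\phi'),\qquad\|Pu\|\leq Cr^2h^{2-2/\bar\nu}\|\phi\|\leq C\gamma\|u\| .
\]
Every subspace of codimension $n_0$ contains such a $u\neq0$. Whatever the choice of that subspace, $\gamma$ therefore cannot be replaced in \eqref{eq:gap} by a quantity of larger order.

\subsection{Example 3: adaptive Langevin dynamics}\label{ss:ad}
Let $x=(x',x_d)\in\R^{d'}\times\R$, $\Gamma=1$, and
\[
\alpha=(v,\ |v|^2-d'h),\qquad\beta=-2\nabla_{x'}V-2(\p_{x_d}V)v .
\]
Assumption \ref{a:inv} holds by the criterion recalled in the introduction. Choose
\[
a=\Big(\frac vh,\ \frac{|v|^2-d'h}{2d'h^2}\Big).
\]
Then $|a|_v\leq C/h$, $|a\alpha^T|_v\leq Ch^{-1/2}$, $|Xa|_v\leq Ch^{-1/2}|\nabla V|$ and $|Na|_v\leq C$. So Assumption \ref{a:dual} holds with $b=Ch$ and $\kappa=Ch^{-1/2}$, and $\gamma\asymp h^{3-2/\bar\nu}$. Here the gap of \cite{De} has order $h^{6-4/\bar\nu}$. When $V$ is the sum of a Morse function of $x'$ and of $x_d^2/4$, we recover the gap $h^2$ of \cite{DeA}.

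\section{Local construction of the quasimodes}\label{s:loc}

From now on Assumptions \ref{a:inv}--\ref{a:nf} hold and $\kappa+b\leq h^{-C}$, so that $\gamma\geq h^C$ and $\varepsilon\leq e^{-c/h}$. The exponent $\eta>0$ may decrease from line to line.

Fix $\s\in\cV^{(1)}$ and a chart satisfying Assumption \ref{a:saddle}~$i)$. Put $W^+=\sum_it_ix_i^{\nu_i}$. Near $\s$,
\begin{equation}\label{eq:VW}
|V-V(\s)-W|\leq\tfrac12W^+ .
\end{equation}
The two local components of $\{V<V(\s)\}$ thus lie on either side of $\{x_1=0\}$. We name them so that the side $\pm x_1>0$ belongs to $E_\pm(\s)$. Let $\zeta_\s(x)$ be a cutoff with small support, equal to $1$ near $\s$. Let $\Theta$ be smooth, equal to $0$ on $(-\infty,-1]$ and to $1$ on $[1,\infty)$. We set $\phi_\s=\Theta(x_1/h^{1/\nu_1})$.

\begin{defin}\label{def:corr}
A \emph{corrector} at $\s$ is a real function $q_\s\in D(P)$, supported in $\{\zeta_\s=1\}\times\R^{d'}$, such that
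\[
h^C\leq e^{2V(\s)/h}\cN(q_\s)\leq h^{-C},\qquad\|q_\s\|\leq h^{-C}e^{-V(\s)/h},
\]
and such that $R_\s=\zeta_\s P\phi_\s+Pq_\s$ satisfies $\|R_\s\|_-^2\leq Ch^{2\eta}\cN(q_\s)$.
\end{defin}

In the norm $\|\cdot\|_-$, the small gap $\gamma$ weighs only on $\Pi R_\s$. It is therefore enough to solve $Pu=0$ at leading order, provided that its average in $v$ is solved exactly.

\begin{proposition}\label{prop:corr}
Under Assumption \ref{a:saddle} there is a corrector with $\cN(q_\s)=c_\s(1+O(h^\eta))$.
\end{proposition}

We may assume $V(\s)=0$. Put
\[
x_i=h^{1/\nu_i}y_i,\qquad v=\sqrt hw,\qquad\epsilon_i=h^{k_i/2-1/\nu_i},\qquad\epsilon=\epsilon_1 .
\]
The number $\epsilon_i\leq1$ is the speed of transport in the direction $y_i$. The fast directions form the set $I_0=\{i:\epsilon_i=1\}=\{i:k_i=1,\ \nu_i=2\}$. We write $\p_i=\p_{y_i}$ and $\p_i^*=-\p_i+2\p_iW$. The $\p_i^*$ commute with each other.

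Let $\sS$ be the space of $u(y,w)$ such that $ue^{-W(y)-\Gamma w\cdot w/4}$ is a Schwartz function. We work in $\Omega_h=\{|y|\leq h^{-\delta}\}\times\R^{d'}$, with $\delta>0$ small. We write $u=\OS(r)$ if every seminorm of $\sS$, restricted to $\Omega_h$, is $O(r)$. We write $u=\Op(r)$ if each derivative of $u$ is bounded on $\Omega_h$ by $r$ times a fixed polynomial. Both classes are preserved by $\Pi$, and $\Op(r)\OS(r')=\OS(rr')$.

With $\hat\alpha_i=h^{-k_i/2}\alpha_i$ and $\hat\beta=h^{-1/2}\beta$ we have
\[
h^{-1}P=\sum_i\epsilon_i\hat\alpha_i\p_i+\hat\beta\cdot\p_w-\Delta_w+\Gamma w\cdot\p_w .
\]
Taylor's formula gives $\hat\alpha_i=A_i+\Op(h^\eta)$ and $V/h=W(y)+\Op(h^\eta)$. In particular $\Pi A_i=0$. For $\delta$ small, the measure of $\mathcal H$ is on $\Omega_h$
\[
\jmath(0)\,h^{\sum1/\nu_i}\,\varpi\,e^{-2W}dy\,d\varrho_1(w),\qquad\varpi^{\pm1}=1+\Op(h^\eta),
\]
where $\varpi$ depends only on $y$ and $h$.

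To find the limit of $\hat\beta$, set $h=0$ in \eqref{eq:inv}. Differentiating at $v=0$, we get
\[
\beta(x,0)=-2\Gamma^{-1}\sum_i\p_{x_i}V\,\p_v\alpha_i(x,0)\qquad(h=0),
\]
and only the indices with $k_i=1$ contribute. Setting $x=\s$ instead, we see that $\Gamma\beta_1$ is antisymmetric, where $\beta_1=\p_v\beta(\s,0)|_{h=0}$. Define matrices $L$ and $H$ by $(A_i)_{i\in I_0}=Lw$ and $H=\diag(2\p_i^2W)_{i\in I_0}$. Since $h^{-1/2}\p_{x_i}V=h^{1/2-1/\nu_i}(\p_iW+\Op(h^\eta))$, we obtain
\[
\hat\beta=\beta_1w-\Gamma^{-1}L^THy_{I_0}+\Op(h^\eta).
\]
Consequently
\begin{equation}\label{eq:model}
h^{-1}P=\sP_0+\sum_{i\notin I_0}\epsilon_iA_i\p_i+\sum_i\epsilon_i\Op(h^\eta)\p_i+\Op(h^\eta)\cdot\p_w ,
\end{equation}
where, in the variables $Y=(y_{I_0},w)$,
\[
\sP_0=(\sC\sH Y)\cdot\p_Y-\p_Y\cdot\sC\p_Y,\qquad
\sH=\begin{pmatrix}H&0\\0&\Gamma\end{pmatrix},\qquad
\sC=\begin{pmatrix}0&L\Gamma^{-1}\\-\Gamma^{-1}L^T&1+\beta_1\Gamma^{-1}\end{pmatrix}.
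\]
The symmetric part of $\sC$ is the projector onto $w$. Hence $\sP_0+\Delta_w-\Gamma w\cdot\p_w$ is formally skew-adjoint for $e^{-2W}dy\,d\varrho_1$. Testing against functions of $y$, we obtain the flux formulas
\begin{equation}\label{eq:flux}
\Pi\sP_0u=-\sum_{i\in I_0}\p_i^*\Pi(A_iu),\qquad h^{-1}\Pi Pu=-\varpi^{-1}\sum_i\epsilon_i\p_i^*\big(\varpi\,\Pi(\hat\alpha_iu)\big).
\end{equation}

\begin{lemma}\label{lem:profile}
There are real functions $\theta=\Theta(y_1)+q^0$ with $q^0=\OS(1)$, $\chi\in\sS$ independent of $h$, and $J_1^h(y),\dots,J_d^h(y)$, such that:
\begin{itemize}
\item[$i)$] $\theta-\epsilon\chi$ does not depend on $w$, and $h^{-1}P\theta=\OS(\epsilon h^\eta)$;
\item[$ii)$] $\sum_i\epsilon_i\p_i^*J_i^h=0$ and $J_i^h=J_i+\OS(h^\eta)$, where $J_i=\Pi(A_i\chi)$;
\item[$iii)$] $\iint|\p_w\chi|^2e^{-2W}dy\,d\varrho_1=K_\s\int e^{-2W^+}dy$, with $K_\s>0$.
\end{itemize}
\end{lemma}

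The lemma is proved in the next two subsections.

\begin{proof}[Proof of Proposition \ref{prop:corr}]
Since the $A_i$ are linearly independent, $\Pi(\hat\alpha\hat\alpha^T)$ is uniformly invertible on $\Omega_h$. Put $\hat a=\Pi(\hat\alpha\hat\alpha^T)^{-1}\hat\alpha=\Op(1)$ and
\[
q^1=\epsilon\sum_i\hat a_i\big(\varpi^{-1}J_i^h-\Pi(\hat\alpha_i\chi)\big)=\OS(\epsilon h^\eta).
\]
As $\Pi\hat\alpha_i=0$, we have $\Pi(\hat\alpha_i(\theta+q^1))=\epsilon\varpi^{-1}J_i^h$. By \eqref{eq:flux} and the lemma, on $\Omega_h$,
\begin{equation}\label{eq:res}
\Pi P(\theta+q^1)=0,\qquad P(\theta+q^1)=\OS(\epsilon h^{1+\eta}).
\end{equation}
Let $q_\s=\zeta(h^\delta y)(q^0+q^1)$, where $\zeta\in C_c^\infty(\{|y|<1\})$ equals $1$ for $|y|\leq\frac12$. This function belongs to the maximal domain of $P$, and $\|q_\s\|=O(1)$. By $i)$ and $iii)$,
\[
\cN(q_\s)=h\|\p_wq_\s\|^2=K_\s h\epsilon^2Z_\s(1+O(h^\eta))=c_\s(1+O(h^\eta)).
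\]
For $|y|\leq h^{-\delta}/2$ we have $R_\s=P(\theta+q^1)$. By \eqref{eq:res}, this region contributes $O(h^{1+2\eta}\epsilon^2Z_\s)$ to $\|R_\s\|_-^2$. In the remaining region, $Pq_\s$ has norm $O(h^\infty)$ by rapid decay. So does $\zeta_\s P\phi_\s$, because on its support $|y_1|\leq1$ and, by \eqref{eq:VW}, $V/h\geq\frac12W^+(y)-C$. Since $\gamma\geq h^C$, the proof is complete.
\end{proof}

\subsection{Situation 1: the unstable direction is fast}
Assume $1\in I_0$, so that $\epsilon=1$. For $\xi=(\xi_y,0)\neq0$, the $w$-component of $\sH\sC^T\xi$ is $L^T\xi_y\neq0$. Hence Lemma \ref{lem:gauss} applies. Let $-\vartheta$ be the negative eigenvalue of $\sH\sC^T$ and $\theta(Y)$ the profile given by that lemma. Set $\chi=q^0=\theta-\Theta(y_1)\in\sS$. Since $\sP_0\theta=0$, \eqref{eq:model} gives $i)$. Property $iii)$ holds with
\begin{equation}\label{eq:K1}
K_\s=\frac\vartheta{2\pi}.
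\end{equation}
By \eqref{eq:flux}, $\sum_{i\in I_0}\p_i^*J_i=0$. For $i\notin I_0$, Lemma \ref{lem:solve}~$i)$ gives $J_i=\p_1^*U_i$ with $U_i\in\sS$. Then $ii)$ holds with $J_1^h=J_1-\sum_{i\notin I_0}\epsilon_i\p_i^*U_i$ and $J_i^h=J_i$ for $i\neq1$.

\subsection{Situation 2: the unstable direction is slow}
Assume $1\notin I_0$. We split the indices outside $I_0$ into
\[
I_1=\{i:\epsilon\ll\epsilon_i\ll1\},\qquad I_c=\{i:\epsilon_i=\epsilon\},\qquad I_s=\{i:\epsilon_i\ll\epsilon\}.
\]
Since $0<1/\nu_i\leq1/2$, all $i\in I_c$ have $k_i=k_1$ and $\nu_i=\nu_1$. Let $y_c$ be the corresponding variables, and $W_c$, $W_c^+$ the corresponding parts of $W$, $W^+$. Now $\sH$ is positive definite. We denote by $\E$ the Gaussian expectation with density proportional to $e^{-\sH Y\cdot Y/2}$.

We first eliminate $Y$ by a cell problem, as in homogenization \cite{PS}. The operator $\sP_0$ preserves the polynomials in $Y$ of degree at most $m$, for every $m$. On real polynomials, $\E(\sP_0u)=0$ and $\E(u\sP_0u)=\E|\p_wu|^2$. If $\sP_0u=0$, then $\p_wu=0$, hence $\sum_{I_0}A_i\p_iu=0$, and $u$ is constant. By dimension, the range of $\sP_0$ consists of all polynomials of mean zero. For $i,k\notin I_0$ we can thus define polynomials $\chi_k(Y)$ and a matrix $\sD$ by
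\[
\sP_0\chi_k=-A_k,\qquad\E\chi_k=0,\qquad\sD_{ik}=-\E(A_i\chi_k).
\]
For a real vector $p$ and $u=\sum_kp_k\chi_k$, we have
\begin{equation}\label{eq:pDp}
p\cdot\sD p=\E|\p_wu|^2 .
\end{equation}
If this vanishes, then $\sum_{I_0}A_i\p_iu+\sum_kp_kA_k=0$ with $u$ independent of $w$, and so $p=0$. Thus $\sD$ has a positive definite symmetric part.

Next we eliminate $I_1$. Given $p_{I_c}$, put
\begin{equation}\label{eq:p}
p_{I_1}=-\sD_{I_1I_1}^{-1}\sD_{I_1I_c}p_{I_c},\qquad p_{I_s}=0,\qquad
\sD^{\rm eff}=\sD_{I_cI_c}-\sD_{I_cI_1}\sD_{I_1I_1}^{-1}\sD_{I_1I_c}.
\end{equation}
Then $(\sD p)_{I_1}=0$, $(\sD p)_{I_c}=\sD^{\rm eff}p_{I_c}$ and $p\cdot\sD p=p_{I_c}\cdot\sD^{\rm eff}p_{I_c}$. By Lemma \ref{lem:solve}~$ii)$, there is a unique $\varphi(y_c)$ with
\begin{equation}\label{eq:phi}
\sum_{i,k\in I_c}\p_i^*\sD^{\rm eff}_{ik}\p_k\varphi=0,\qquad\varphi-\Theta(y_1)\in\sS .
\end{equation}
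It is not constant, and we define
\begin{equation}\label{eq:K2}
K_\s=\frac{\int\nabla\varphi\cdot\sD^{\rm eff}\nabla\varphi\;e^{-2W_c}dy_c}{\int e^{-2W_c^+}dy_c}>0 .
\end{equation}
Take $p_{I_c}=\nabla\varphi$ and complete $p=p(y_c)$ by \eqref{eq:p}. Its components belong to $\sS$. Set
\[
\chi=\sum_kp_k\chi_k,\qquad\theta=\varphi+\sum_{i\in I_1}\frac\epsilon{\epsilon_i}\,y_ip_i+\epsilon\chi .
\]
By \eqref{eq:model}, up to $\OS(\epsilon h^\eta)$, the operator $h^{-1}P$ sends the three terms of $\theta$ to
\[
\epsilon\sum_{i\in I_c}p_iA_i,\qquad\epsilon\sum_{i\in I_1}p_iA_i,\qquad-\epsilon\sum_{k\in I_1\cup I_c}p_kA_k .
\]
This proves $i)$, and $iii)$ follows from \eqref{eq:pDp}.

It remains to prove $ii)$. Since $\Pi\sP_0\chi=0$, \eqref{eq:flux} gives $\sum_{I_0}\p_i^*J_i=0$. For $i\notin I_0$, $J_i$ is a polynomial in $y_{I_0}$ with Gaussian mean $-(\sD p)_i$. Expanding it in Hermite polynomials, we write
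\[
J_i=-(\sD p)_i+\sum_{k\in I_0}\p_k^*U_{ik},\qquad U_{ik}\in\sS .
\]
For $i\in I_s$, Lemma \ref{lem:solve}~$i)$ gives $(\sD p)_i=\p_1^*U_i$ with $U_i\in\sS$. Using $(\sD p)_{I_1}=0$ and \eqref{eq:phi}, we find
\[
\sum_i\epsilon_i\p_i^*J_i=\sum_{k\in I_0}\p_k^*\sum_{i\notin I_0}\epsilon_i\p_i^*U_{ik}-\p_1^*\sum_{i\in I_s}\epsilon_i\p_i^*U_i .
\]
So $ii)$ holds with
\[
J_k^h=J_k-\sum_{i\notin I_0}\epsilon_i\p_i^*U_{ik}\quad(k\in I_0),\qquad J_1^h=J_1+\sum_{i\in I_s}\frac{\epsilon_i}\epsilon\p_i^*U_i ,
\]
and $J_i^h=J_i$ for the other indices. This completes the proof of Lemma \ref{lem:profile}.

\subsection{Some values of $K_\s$}
In Situation 2 there are two explicit cases. If $\nu_1=2$, Lemma \ref{lem:gauss} with $\sC=(\sD^{\rm eff})^T$ gives $K_\s=\vartheta/2\pi$, where $-\vartheta$ is the negative eigenvalue of $2(\Hess W_c)\sD^{\rm eff}$. If $I_c=\{1\}$, or more generally if $\sD^{\rm eff}$ is diagonal, then $\varphi$ depends only on $y_1$, with $\varphi'=e^{-2t_1y_1^{\nu_1}}/I(t_1,\nu_1)$. In that case
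\[
K_\s=\sD^{\rm eff}_{11}/I(t_1,\nu_1)^2 .
\]

Consider \eqref{eq:langevin}, with a chart whose differential at $\s$ is orthogonal. After a rotation of $w$ we have $A_i=w_i$. For $k\notin I_0$, $\sP_0w_k=2w_k$, so $\sD=\frac14\mathrm{Id}$. Whatever the other exponents,
\[
K_\s=\frac{\sqrt{1+2t_1}-1}{2\pi}\quad\text{if }\nu_1=2,\qquad K_\s=\frac1{4I(t_1,\nu_1)^2}\quad\text{if }\nu_1>2 .
\]

In Example 3, let $\s$ be a non-degenerate saddle point at which $\p_{x'}^2V$ is positive definite. The unstable direction is then that of the thermostat, a case outside the three situations of \cite{De}. Remark \ref{rem:when}~(b) applies, with $x_d$ as first coordinate, $k_1=2$, $A_1=|w|^2-d'$ and $2t_1=|\det\Hess_\s V|/\det\p_{x'}^2V(\s)$. Since $\sP_0(\sH Y\cdot Y/2)=A_1$, \eqref{eq:pDp} gives $\sD=d'$. Therefore
\[
c_\s=\frac{d'}\pi\,\frac{|\det\Hess_\s V|}{\det\p_{x'}^2V(\s)}\,h^2Z_\s .
\]

For $d=d'=\Gamma=1$, $\alpha=v^2-h$ and $\beta=-2vV'$, one has $\sD=1$. At a non-degenerate saddle point this gives $c_\s=|V''(\s)|h^2Z_\s/\pi$, in agreement with \cite[Subsection 4.2]{De}.

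\section{Global construction}\label{s:glob}

The next proposition uses only the existence of correctors, not the way they were built.

\begin{proposition}\label{prop:red}
Suppose that there is a corrector at every $\s\in\cV^{(1)}$, and define $\cE$ and $\tilde\lambda_k$ by \eqref{eq:graph} with $c_\s=\cN(q_\s)$. Then $\lambda_k=\tilde\lambda_k(1+O(h^\eta))$ for all $k$.
\end{proposition}

\begin{proof}
\emph{Step 1: cutoffs.} We take the $\zeta_\s$ with disjoint supports. Put $\phi_{\um}=1$. Let $\m\neq\um$ and $\sigma=\sigma(\m)$. By Appendix \ref{app:label}, $\{V\leq\sigma\}$ is the union of $\overline{E(\m)}$ and of a compact set which meets it exactly in $\jj(\m)$. Remove from both the interiors of the sets $\{\zeta_\s=1\}$, $\s\in\jj(\m)$. Choose $\zeta_\m\in C_c^\infty(\R^d,[0,1])$ equal to $1$ near what remains of the first set, and to $0$ near what remains of the second. With $\phi_\s^+=\phi_\s$ and $\phi_\s^-=1-\phi_\s$, define
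\[
\phi_\m=\Big(1-\sum_{\s\in\jj(\m)}\zeta_\s\Big)\zeta_\m+\sum_{\s\in\jj(\m)}\zeta_\s\phi_\s^\pm ,
\]
where the sign is such that $E(\m)=E_\pm(\s)$. By \eqref{eq:VW}, $\phi_\m=\mathbf 1_{E(\m)}$ on $\{V<\sigma-Ch\}$. Moreover
\[
\dd\phi_\m=\sum_{\s\in\jj(\m)}\pm\zeta_\s\dd\phi_\s+\rho_\m,\qquad\rho_\m=\Big(1-\sum\zeta_\s\Big)\dd\zeta_\m+\sum(\phi_\s^\pm-\zeta_\m)\dd\zeta_\s .
\]
For small $h$, $\rho_\m$ is bounded and supported in a fixed compact subset of $\{V>\sigma\}$. Hence
\begin{equation}\label{eq:cut}
\|\rho_\m\|\leq e^{-(\sigma(\m)+c)/h},\qquad\|\dd\phi_\m\|\leq Ce^{-\sigma(\m)/h}.
\end{equation}
Write $u\in\C^{\cU^{(0)}}$ as $\sum_\m\tau_\m\mathbf 1_{E(\m)}$, and put $\delta_\s u=u(\m_+(\s))-u(\m_-(\s))$. The quasimodes are
\[
\Psi u=\Phi u+\sum_\s(\delta_\s u)\,q_\s,\qquad\Phi u=\sum_\m\tau_\m\phi_\m .
\]
Lemma \ref{lem:tree} gives
\begin{equation}\label{eq:tau}
|\tau_\m|e^{-V(\m)/h}\leq h^{-C}\|u\|_Z,\qquad|\tau_\m|e^{-\sigma(\m)/h}\leq h^{-C}\cE(u)^{1/2}.
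\end{equation}

\emph{Step 2: norms.} Let $B_\m$ be small fixed balls around the minima. Rescaling gives $\|\mathbf 1_{B_\m}\|^2=Z_\m(1+O(h^\eta))$. The function $\phi_\m-\sum_{\m'\in E(\m)}\mathbf 1_{B_{\m'}}$ is bounded and supported in $\{V\geq V(\m)+c\}$. Also $\|(1-Q)\phi_\m\|\leq\Lambda^{-1/2}\|\dd\phi_\m\|$. With \eqref{eq:cut}, \eqref{eq:tau}, \eqref{eq:jump} and the bound on $\|q_\s\|$, this shows that $Q\Psi u=\sum_\m u(\m)\mathbf 1_{B_\m}+O(e^{-c/h})\|u\|_Z$. Hence
\begin{equation}\label{eq:gram}
\<Q\Psi u,Q\Psi u'\>=\<u,u'\>_Z+O(h^\eta)\|u\|_Z\|u'\|_Z .
\end{equation}
As $\dim F=n_0$, the map $Q\Psi$ is a bijection onto $F$.

\emph{Step 3: energies.} By \eqref{eq:jump}, \eqref{eq:cut} and \eqref{eq:tau}, in $\mathcal H$,
\begin{equation}\label{eq:PPhi}
P\Phi u=\sum_\s(\delta_\s u)\,\zeta_\s P\phi_\s+O(e^{-c/h})\cE(u)^{1/2}.
\end{equation}
The functions attached to different saddle points have disjoint supports, so
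\begin{equation}\label{eq:PPsi}
\cN(\Psi u)=\cE(u),\qquad\|P\Psi u\|_-\leq Ch^\eta\cE(u)^{1/2}.
\end{equation}
We now expand $\<P\Psi u,\Psi u'\>$. The term $\<P\Phi u,\Phi u'\>$ vanishes by \eqref{eq:macro}. Since $q_\s$ is real, $\<Pq_\s,q_\s\>=c_\s$. For the cross terms we use $P^*\Phi u'=-P\Phi u'$ and \eqref{eq:PPhi}. Their main part is
\[
\sum_\s\delta_\s u\,\overline{\delta_\s u'}\,\big(\<\zeta_\s P\phi_\s,q_\s\>-\<q_\s,\zeta_\s P\phi_\s\>\big)=0 .
\]
As $|\delta_\s u|\,\|q_\s\|\leq h^{-C}\cE(u)^{1/2}$, we get
\begin{equation}\label{eq:inter}
\<P\Psi u,\Psi u'\>=\cE(u,u')+O(e^{-c/h})\sqrt{\cE(u)\cE(u')}.
\end{equation}

\emph{Step 4: the Schur complement.} Let $\phi=Q\Psi u$ and $\tilde\phi=\phi-\hat P^{-1}T\phi$. Then $P\tilde\phi=\cM(0)\phi\in F$. The difference $e=\Psi u-\tilde\phi$ lies in $F^\perp$ and solves $\hat Pe=(1-Q)P\Psi u$. Proposition \ref{prop:hypo} and \eqref{eq:PPsi} give $\|e\|_+^2+\cN(e)\leq Ch^{2\eta}\cE(u)$. By \eqref{eq:diss},
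\[
\<\cM(0)\phi,Q\Psi u'\>=\<P\tilde\phi,\Psi u'\>=\<P\Psi u,\Psi u'\>-2\cN(e,\Psi u')+\<e,P\Psi u'\>.
\]
By \eqref{eq:PPsi} and \eqref{eq:inter}, this equals $\cE(u,u')+O(h^\eta)\sqrt{\cE(u)\cE(u')}$.

\emph{Step 5: eigenvalues.} Take a $\|\cdot\|_Z$-orthonormal basis which diagonalizes $\cE$. By Step 4, \eqref{eq:M} and \eqref{eq:gram}, for $|z|\leq c_0\gamma$ the matrix of $(Q\Psi)^*(\cM(z)-z)Q\Psi$ is
\[
\diag(\tilde\lambda_k-z)+\mathcal R(z),\qquad|\mathcal R_{jk}(z)|\leq Ch^\eta(\tilde\lambda_j+|z|)^{1/2}(\tilde\lambda_k+|z|)^{1/2},
\]
with $\mathcal R$ holomorphic. Suppose that $z\neq0$ lies outside the discs $|z-\tilde\lambda_k|<C'h^\eta\tilde\lambda_k$. Then $|z-\tilde\lambda_k|\geq\frac13C'h^\eta(\tilde\lambda_k+|z|)$ for all $k$. Multiply the matrix on both sides by $\diag(\tilde\lambda_k+|z|)^{-1/2}$. For $C'$ large, we see that $\diag(\tilde\lambda_k-z)+t\mathcal R(z)$ is invertible for all $t\in[0,1]$.

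The $\tilde\lambda_k$ are exponentially small by Lemma \ref{lem:tree}, so the discs lie in $\{|z|<c_0\gamma\}$. By the argument principle, the point $0$ and each component of the union of the discs contain as many $\lambda_k$ as $\tilde\lambda_k$. The result follows.
\end{proof}

\subsection{Proof of Theorem \ref{thm:3}}
By the min-max principle, multiplying each $c_\s$ by $1+O(h^\eta)$ multiplies each $\tilde\lambda_k$ by $1+O(h^\eta)$. Propositions \ref{prop:corr} and \ref{prop:red} thus give $\lambda_k=\tilde\lambda_k(1+O(h^\eta))$, with $c_\s$ as in \eqref{eq:cs}.

By Lemma \ref{lem:tree}, $\cE(u)$ and $\|u\|_Z^2$ are equivalent, up to powers of $h$, to $\sum|\tau_\m|^2e^{-2\sigma(\m)/h}$ and $\sum|\tau_\m|^2e^{-2V(\m)/h}$ respectively. Hence $\tilde\lambda_1=0$ and $h\ln\tilde\lambda_k\to-2S_k$ for $k\geq2$.

Call \emph{monomial} a function $vh^\mu e^{-2S/h}$ with $v>0$ and $\mu\in\mathbb Q$. Let $e_j$ be the $j$-th elementary symmetric function of $\tilde\lambda_2,\dots,\tilde\lambda_{n_0}$. By the Cauchy-Binet formula, $e_j$ is a sum of squared minors of the matrix with entries $\sqrt{c_\s/Z_\m}\;\delta_\s\mathbf 1_{\{\m\}}$. Each squared minor is zero or a monomial, so $e_j$ is a monomial times $1+O(h^\eta)$. Since $e_j$ is comparable to the product of the $j$ largest eigenvalues, we get $\tilde\lambda_k\asymp m_k:=h^{\mu_k}e^{-2S_k/h}$ for some $\mu_k\in\mathbb Q$.

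Fix $k\geq2$ and consider the polynomial
\[
t\longmapsto\prod_{j\geq2}\frac{m_kt-\tilde\lambda_j}{\max(m_k,m_j)}.
\]
Its coefficients are bounded and, up to sign, are monomials times $1+O(h^\eta)$. They therefore converge at a power rate. The limit polynomial is not zero, as one sees at $t=-1$. The root $\tilde\lambda_k/m_k$ is continuous in $h$ and stays in a compact subset of $(0,\infty)$. So it converges at a power rate to a root $v_k>0$ of the limit.

Finally, assume \eqref{eq:gener}. Then \eqref{eq:jump} gives $\cE(u)=\sum_\m|\tau_\m|^2\sum_{\s\in\jj(\m)}c_\s$. The vectors $Z_\m^{-1/2}\mathbf 1_{E(\m)}$ are $\|\cdot\|_Z$-orthonormal up to $O(e^{-c/h})$. The min-max principle gives the last statement. \qed

\subsection{Proof of Corollaries \ref{cor:arr} and \ref{cor:sg}}\label{ss:cor}
Theorems \ref{thm:2} and \ref{thm:3} apply to \eqref{eq:langevin}, by Example 2 and Remark \ref{rem:when}~(a). They give $h\ln\omega_k\to-2S_k$. Applying now Theorem \ref{thm:2} to $P$, we find the same limit for $h\ln|\lambda_k|$ and for $h\ln r_k$. Since $\Re\lambda_k\leq|\lambda_k|$ and $\prod_{k\geq2}\Re\lambda_k=\prod_{k\geq2}r_k$, it is also the limit of $h\ln\Re\lambda_k$. This proves Corollary \ref{cor:arr}.

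For Corollary \ref{cor:sg} we argue as in \cite{BLM,De}. Let $P'$ be the restriction of $P$ to $\ker\Pi_P$. It is maximally accretive. By Theorem \ref{thm:1}, \eqref{eq:proj} and the maximum principle, its resolvent is $O(1/\gamma)$ on $\{\Re z\leq c_0\gamma\}$. By \cite[Proposition 2.1]{HS}, a maximally accretive $P'$ with $\|(P'-z)^{-1}\|\leq M$ for $\Re z\leq\omega$ satisfies $\|e^{-tP'}\|\leq(1+2\omega M)e^{-\omega t}$. We take $\omega=c_0\gamma/2$. \qed

\appendix

\section{Labeling of the critical points}\label{app:label}

We use a variant of the labeling of \cite{HKN,HHS11}. Let $V(x^*)=\sigma$. In suitable small neighborhoods of $x^*$, the set $\{V<\sigma\}$ is empty if $x^*$ is a minimum. It has two components if $x^*$ is a critical point whose $\nu_i$ are all even and which has exactly one negative $t_i$. It is connected in all other cases \cite[Proposition A.1]{De}.

A point $\s$ of the second kind is a \emph{separating saddle point} if its two local components lie in distinct components $E_+(\s)$, $E_-(\s)$ of $\{V<V(\s)\}$. The compact set $\{V\leq\sigma\}$ is thus the union of isolated minima and of the closures of the finitely many components of $\{V<\sigma\}$. Two such closures can meet only at separating saddle points.

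Order $\cU^{(0)}$ totally so that $V$ is non-decreasing, and let $\um$ be the first element. Let $\m_\pm(\s)$ be the first minimum in $E_\pm(\s)$. For $\m\in\cU^{(0)}$, let $\sigma(\m)$ be the supremum of the $\sigma$ such that $\m$ is the first minimum in its component of $\{V<\sigma\}$. Let $E(\m)$ be the component of $\{V<\sigma(\m)\}$ containing $\m$, and
\[
\jj(\m)=\p E(\m)\cap\cV^{(1)},\qquad S(\m)=\sigma(\m)-V(\m)>0 .
\]
In particular $\sigma(\um)=+\infty$ and $E(\um)=\R^d$. Each $\m$ is the first minimum in $E(\m)$. Hence the restrictions of the $\mathbf 1_{E(\m)}$ to $\cU^{(0)}$ form a triangular basis of $\C^{\cU^{(0)}}$.

\begin{lemma}\label{lem:tree}
Let $u=\sum_\m\tau_\m\mathbf 1_{E(\m)}$. Then $|\tau_\m|\leq C\max\{|u(\m')|:V(\m')\leq V(\m)\}$, and
\begin{equation}\label{eq:jump}
\delta_\s u=\sum_{\m:\ \s\in\jj(\m)}\pm\tau_\m ,
\end{equation}
the sign being such that $E(\m)=E_\pm(\s)$. For $\m\neq\um$, $|\tau_\m|\leq\sum_{V(\s)=\sigma(\m)}|\delta_\s u|$.
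\end{lemma}

\begin{proof}
The first bound follows from triangularity. To prove \eqref{eq:jump}, we compute $\delta_\s\mathbf 1_{E(\m)}$. If $\sigma(\m)>V(\s)$, the points $\m_\pm(\s)$ lie in the same component of $\{V<\sigma(\m)\}$, so the jump is zero. If $\sigma(\m)<V(\s)$, then $\m_\pm(\s)\notin E(\m)$. Indeed, otherwise $E(\m)\subset E_\pm(\s)$, so $\m=\m_\pm(\s)$ and $\sigma(\m)\geq V(\s)$. If $\sigma(\m)=V(\s)$, the jump is $\pm1$ when $E(\m)=E_\pm(\s)$, and zero otherwise.

Let $\m\neq\um$ and $\sigma=\sigma(\m)$. For a component $E$ of $\{V<\sigma\}$ with first minimum $\m'$, put $\tau(E)=\tau_{\m'}$ if $\sigma(\m')=\sigma$, and $\tau(E)=0$ otherwise. Then \eqref{eq:jump} reads $\delta_\s u=\tau(E_+(\s))-\tau(E_-(\s))$ when $V(\s)=\sigma$.

Consider the component of $\{V\leq\sigma\}$ containing $\m$. By compactness, it contains the same minima as the corresponding component of $\{V<\sigma'\}$ for $\sigma'>\sigma$ close to $\sigma$. Its first minimum $\m''$ therefore has $\sigma(\m'')>\sigma$. The component of $\{V<\sigma\}$ containing $\m''$, on which $\tau=0$, is joined to $E(\m)$ by a chain of distinct separating saddle points of level $\sigma$. Summing the jumps along this chain gives the last bound.
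\end{proof}

\section{Some technical results}

The Gaussian profile below is the classical one, see \cite{BLM}. We include the short proof. Let $\Theta_0$ be the standard normal distribution function.

\begin{lemma}\label{lem:gauss}
Let $\sH=\diag(-h_1,\sH')$ and $\sH^+=\diag(h_1,\sH')$, with $h_1>0$ and $\sH'$ positive definite. Let $\sC$ be a real matrix with symmetric part $\sC^s\geq0$, and assume that $\ker\sC^s$ contains no real eigenvector of $\sH\sC^T$. Then $\sH\sC^T$ has a unique negative eigenvalue $-\vartheta$. For a suitable eigenvector $\xi$, the function $\theta=\Theta_0(\xi\cdot Y)$ satisfies
\[
\big((\sC\sH Y)\cdot\p_Y-\p_Y\cdot\sC\p_Y\big)\theta=0,\qquad
\int\nabla\theta\cdot\sC\nabla\theta\;e^{-\sH Y\cdot Y/2}dY=\frac\vartheta{2\pi}\int e^{-\sH^+Y\cdot Y/2}dY,
\]
and $e^{-\sH Y\cdot Y/4}(\theta-\Theta(Y_1))$ is a Schwartz function.
\end{lemma}

\begin{proof}
The matrix $\sC+t$ is invertible for all $t\geq0$, so $\det\sC>0$. Hence $\det\sH\sC^T<0$, and there is a negative eigenvalue $-\vartheta$. Normalize a real eigenvector by $\xi\cdot\sC^s\xi=\vartheta$, which gives $\xi\cdot\sH^{-1}\xi=-1$. For a second such pair $(\vartheta',\xi')$ we have $(\vartheta+\vartheta')\,\xi\cdot\sH^{-1}\xi'=-2\xi\cdot\sC^s\xi'$. The Cauchy-Schwarz inequality for $\sC^s$ and its reversed form for the Lorentzian form $\sH^{-1}$ give $\vartheta+\vartheta'\leq2\sqrt{\vartheta\vartheta'}$. So $\vartheta'=\vartheta$.

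The equation for $\theta$ follows from $\Theta_0''(r)=-r\Theta_0'(r)$. The matrix $\sH+2\xi\xi^T$ has at most one non-positive eigenvalue, and its determinant is $-\det\sH>0$. It is thus positive definite, and the integral formula follows.

The set $\{Y\neq0:\sH Y\cdot Y\leq0\}$ consists of two opposite convex cones, on which neither $Y_1$ nor $\xi\cdot Y$ vanishes. We choose the sign of $\xi$ so that these two functions have the same sign there. Then $\sH Y\cdot Y\geq c|Y|^2$ wherever $Y_1\,\xi\cdot Y\leq0$. Elsewhere, $|\theta-\mathbf 1_{Y_1>0}|\leq e^{-(\xi\cdot Y)^2/2}$. In both regions $e^{-\sH Y\cdot Y/4}(\theta-\mathbf 1_{Y_1>0})$ has Gaussian decay. The same is true if $\theta-\mathbf 1_{Y_1>0}$ is replaced by $\Theta(Y_1)-\mathbf 1_{Y_1>0}$, or by a derivative of $\theta$ or of $\Theta(Y_1)$.
\end{proof}

\begin{lemma}\label{lem:solve}
$i)$ For every $J(y)\in\sS$ there is $U(y)\in\sS$ with $\p_1^*U=J$.

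$ii)$ If the real matrix $\sD^{\rm eff}$ has a positive definite symmetric part, then \eqref{eq:phi} has a unique solution.
\end{lemma}

\begin{proof}
Write $\nu=\nu_1$. For $i)$, let $\tilde J=e^{-W}J$, and define $U=e^W\tilde U$ with
\[
\tilde U(y_1,y')=-\int_0^{y_1}e^{-t_1(y_1^\nu-r^\nu)}\tilde J(r,y')\,dr .
\]
Then $-\p_1\tilde U-\nu t_1y_1^{\nu-1}\tilde U=\tilde J$, which means $\p_1^*U=J$. Splitting the integral at $y_1/2$ shows that $\tilde U$ and its derivatives in $y'$ decay rapidly. The equation gives the same for the derivatives in $y_1$.

For $ii)$, write $y$ for $y_c$, and put $\varphi=\Theta+e^{W_c}u$ and $\nabla_W=\nabla+\nabla W_c$. The equation becomes $\nabla_W^*\sD^{\rm eff}\nabla_Wu=R$, where $R$ is a Schwartz function. We have
\[
\|\nabla_Wu\|_{L^2}^2=\|\nabla u\|_{L^2}^2+\int(|\nabla W_c|^2-\Delta W_c)|u|^2,\qquad|\nabla W_c|^2-\Delta W_c\geq c|y|^{2\nu-2}-C .
\]
The space $\mathcal B=\{u:\nabla u,\ \<y\>^{\nu-1}u\in L^2\}$ embeds compactly in $L^2$. The operator $\nabla_W$ is injective on it, because $e^{-W_c}\notin L^2$. Hence $\|u\|_{\mathcal B}\leq C\|\nabla_Wu\|_{L^2}$, and the Lax-Milgram lemma gives a unique solution $u\in\mathcal B$.

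Test the equation with $\omega^2u$, where $\omega=\min(\<y\>,r)^m$. As $|\nabla\omega|\leq m\<y\>^{m-1}$, we get
\[
\|\omega u\|_{\mathcal B}\leq C_m\big(\|\<y\>^mR\|_{L^2}+\|\<y\>^{m-1}u\|_{L^2}\big)
\]
uniformly in $r$. By induction, $\<y\>^mu\in\mathcal B$ for all $m$. The equation has a constant elliptic principal part and polynomial coefficients. Interior estimates on unit balls then show that $u$ is a Schwartz function.
\end{proof}

\end{document}
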